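# A finite injury proof that SCFA is consistent with ◇⁺

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai proved from a supercompact cardinal that the Subcomplete Forcing Axiom is consistent with ◇⁺, and that the same holds for his stronger axiom $\vec K$-SCFA. We give a short, self-contained proof. Nice iterations and their fusion machinery are replaced by one support condition and one finite injury recursion along the coordinates.

## 1. Introduction

Jensen introduced subcomplete forcing and proved that it can be iterated with revised countable support. He showed that its forcing axiom, SCFA, is consistent with ◇ [3, 4]. Fuchs and Switzer [1] extended these results to ∞-subcomplete forcing, using Miyamoto's nice iterations [6]. Sakai then proved the following theorem. The terms are defined in §2.

**Main Theorem** (Sakai [7]). *If there is a supercompact cardinal, then in some forcing extension there is an adequate sequence $\vec K$ of countable models such that $\vec K$-SCFA holds and $\vec K$ is a ◇⁺-sequence. In particular, ∞-SCFA, SCFA and ◇⁺ hold there.*

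Since ◇⁺ gives a Kurepa tree, SCFA implies neither Chang's Conjecture nor the Weak Reflection Principle.

Sakai's is the only earlier proof I know of. Its main step is an iteration theorem, which uses Miyamoto's nested antichains, mixtures, hooks and fusion structures. A relativized form of subcompleteness is proved by induction on the length of the iteration, with a tree construction at each limit length.

**What is new.** The contribution here is a different iteration theorem (Theorem 5) and its proof.

- We require only that the nontrivial coordinates of a condition carry distinct natural numbers as labels, the label at $\alpha$ being a $P_\alpha$-name.
- The master condition is built one coordinate at a time. The embedding of the countable model $\{c_0,c_1,\dots\}$ has to change along the way, but the change made for $c_n$ leaves the images of $c_0,\dots,c_n$ fixed. So each value changes finitely often, and the embeddings converge at every limit.
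- One short lemma (Lemma 4) handles the coordinates outside the range of the embedding. The same lemma lifts the supercompactness embedding.

No fusion, relativized subcompleteness, case distinction on cofinalities or chain condition is needed. Theorem 5 takes the place of Sakai's auxiliary theorem on nice iterations, which we neither use nor reprove. We quote only textbook material [2] and the existence of Laver functions [5].

**Credit.** The definitions in §2, Lemma 2 and Lemma 7 are Sakai's, building on Jensen's proof that ◇ is preserved. We include their proofs. Describing a support by countably many names for ordinals is the idea behind Shelah's revised countable support [8, Chs. X and XIV], and our labels are a variant of it. The successor step of Theorem 5 is Jensen's two-step argument. Jensen also obtained embeddings as limits of $\omega$-sequences by freezing finitely many values at a time. The priority ordering is that of the Friedberg–Muchnik method. Section 5 follows Baumgartner's consistency proof for PFA.

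## 2. Definitions

As in [7], a *forcing* is a separative preorder with a distinguished largest element $1$. The theory ZFC⁻ is ZFC without Power Set and with Collection. We write $L^A_\chi$ for $(L_\chi[A],\in,A\cap L_\chi[A])$, and $\sigma:\bar N\prec N$ for an elementary embedding.

A transitive model $N=L^A_\chi$ of ZFC⁻ is *full* if it belongs to a transitive ZFC⁻ model $W$ such that every function in $W$ from an element of $N$ into $N$ belongs to $N$. (The variants in [3, 7] are equivalent to this: replace $W$ by $L(N)^W$.)

We use three standard facts. Let $G$ be generic over $N=L^A_\chi\models\mathrm{ZFC}^-$ for a forcing $P\in N$. Give $N[G]$ the predicate $A'=(\{0\}\times (A\cap N))\cup(\{1\}\times G)$.

**(F1)** $N[G]=L^{A'}_\chi\models\mathrm{ZFC}^-$, and $N$ and $G$ are uniformly definable in this structure. So any $\tau:\bar N[\bar G]\prec N[G]$ sends $\bar G$ to $G$ and restricts to an embedding $\bar N\prec N$.

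**(F2)** Suppose $\sigma:\bar N\prec N$, $\sigma(\bar P)=P$, $\bar G$ is $\bar P$-generic over $\bar N$, and $\sigma[\bar G]\subseteq G$. Then $\dot x^{\bar G}\mapsto\sigma(\dot x)^G$ lifts $\sigma$ to an embedding $\bar N[\bar G]\prec N[G]$.

**(F3)** If $W$ witnesses that $N$ is full, then $W[G]$ witnesses that $N[G]$ is full.

For (F3), note that $N$ and $W$ have the same subsets of $P$, so $G$ is generic over $W$. Consider a function $\dot f^G:\dot x^G\to N[G]$ with $\dot f\in W$ and $\dot x\in N$. In $W$, assign to each $(p,\dot y)\in P\times\operatorname{dom}\dot x$ a name $\dot z\in N$ with $p\Vdash\dot f(\dot y)=\dot z$, if there is one. This assignment lies in $N$, and together with $G$ it computes $\dot f^G$.

A sequence $\vec K=\langle K_\xi:\xi<\omega_1\rangle$ is *adequate* if:

- each $K_\xi$ is a transitive ZFC⁻ model in which $\xi$ is a countable ordinal;
- for every $B\subseteq\omega_1$, there are stationarily many $\xi$ with $B\cap\xi\in K_\xi$.

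By Gödel pairing, an adequate sequence also guesses any finitely many relations on $\omega_1$ simultaneously.

Fix an adequate $\vec K$. A full model $\bar N$ is *good* if $\xi=\omega_1^{\bar N}$ is countable, $\bar N\in K_\xi$, and $\bar N$ is countable in $K_\xi$.

**Definition 1.** Let $Q$ be a forcing, let $\theta>\omega_1$ be regular, and let $Q,a\in H_\theta$. We say that $(\theta,a)$ *verifies* $Q$ if the following holds. Suppose that

- $H_\theta\subseteq N=L^A_\chi\models\mathrm{ZFC}^-$;
- $\bar N$ is good, $\sigma:\bar N\prec N$, $a\in\operatorname{ran}\sigma$, $\sigma(\bar Q)=Q$ and $b\in\bar N$;
- $\bar g$ is $\bar Q$-generic over $\bar N$ and $\bar g\in K_\xi$, where $\xi=\omega_1^{\bar N}$.

Then some $q\in Q$ forces that there is $\tau:\bar N\prec N$ with
$$\tau(\bar Q)=Q,\qquad \tau(b)=\sigma(b),\qquad \tau[\bar g]\subseteq g,$$
where $g$ is the generic filter.

The forcing $Q$ is *$\vec K$-subcomplete* if some pair verifies it. The axiom *$\vec K$-SCFA* says that for every such $Q$, any $\aleph_1$ dense subsets of $Q$ are met by a filter.

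If $(\theta,a)$ verifies $Q$, then so does $(\theta',a)$ for every regular $\theta'>\theta$. The embeddings in Definition 1 fix all ordinals below $\xi$ and send $\xi$ to $\omega_1^V$.

The definition of ∞-subcompleteness demands the same conclusion for all countable full $\bar N$ and all generics $\bar g$. Subcompleteness places a further demand on $\tau$. Hence
$$\vec K\text{-SCFA}\ \Longrightarrow\ \infty\text{-SCFA}\ \Longrightarrow\ \text{SCFA}.$$

**Lemma 2.** *A $\vec K$-subcomplete forcing $Q$ preserves $\omega_1$, preserves the adequacy of $\vec K$, and adds no reals.*

*Proof.* Let $q\in Q$. Let $\dot B$ and $\dot f$ name a subset of $\omega_1^V$ and a function $\omega_1^V\to\omega_1^V$. We find an infinite $\xi<\omega_1$ and an extension of $q$ forcing
$$\dot B\cap\xi\in K_\xi\quad\text{and}\quad \dot f[\xi]\subseteq\xi .$$
All three conclusions then follow by density.

Let $(\theta,a)$ verify $Q$, with $x=(a,Q,q,\dot B,\dot f)\in H_\theta$. Code $H_\theta$ by a subset $A$ of $\mu=|H_\theta|$. Put $N=L^A_{\mu^+}$ and $W=L_{\mu^{++}}[A]$. Then $H_\theta\subseteq N$. By condensation, the universe of $N$ is $(H_{\mu^+})^{L[A]}$, where $\mu^+$ is computed in $V$. So $W$ witnesses that $N$ is full.

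Take $Y\prec W$ of size $\aleph_1$ with $\omega_1\cup\{N,x\}\subseteq Y$. Fix a bijection $h:\omega_1\to Y$, and let $E=\{(i,k):h(i)\in h(k)\}$. For club many $\xi$ we have
$$N,x\in h[\xi]\prec W\quad\text{and}\quad h[\xi]\cap\omega_1=\xi .$$
Choose such a $\xi$ with $E\cap(\xi\times\xi)\in K_\xi$. The transitive collapse $\bar W$ of $h[\xi]$ is also the collapse of $(\xi,E\cap(\xi\times\xi))$. So it belongs to $K_\xi$ and is countable there.

The inverse of the collapse restricts to some $\sigma:\bar N\prec N$ with $x\in\operatorname{ran}\sigma$ and $\omega_1^{\bar N}=\xi$. Since $\bar W$ witnesses that $\bar N$ is full, $\bar N$ is good.

Inside $K_\xi$, choose a $\sigma^{-1}(Q)$-generic $\bar g$ over $\bar N$ containing $\sigma^{-1}(q)$. Apply Definition 1 with $b=\sigma^{-1}(x)$, obtaining a condition $q'$. It forces $q\in g$, so $q'\le q$.

In an extension by $g\ni q'$, lift the resulting $\tau$ by (F2). The lift fixes the ordinals below $\xi$, sends $\xi$ to $\omega_1^V$, and has $B=\dot B^g$ and $f=\dot f^g$ in its range. Hence $f[\xi]\subseteq\xi$ and $B\cap\xi\in\bar N[\bar g]\subseteq K_\xi$. ∎

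## 3. Labelled iterations

A *labelled iteration* $\vec P=\langle P_\beta,\dot Q_\alpha:\beta\le\delta,\ \alpha<\delta\rangle$ is defined by recursion. Each $\dot Q_\alpha$ is a $P_\alpha$-name for a forcing. A condition in $P_\beta$ is a function $p$ on $\beta$ with the following two properties.

1. For every $\alpha<\beta$, we have $p{\restriction}\alpha\in P_\alpha$, and $p(\alpha)$ is a $P_\alpha$-name for an element of $\dot Q_\alpha$.
2. The function $p$ has a *labelling*. This is a sequence $\langle\dot n_\alpha:\alpha<\beta\rangle$, where $\dot n_\alpha$ is a $P_\alpha$-name for a natural number, such that for all $\gamma<\alpha<\beta$,
$$p{\restriction}\alpha\Vdash\ \text{“if }p(\gamma)\ne1\text{ and }p(\alpha)\ne1\text{, then }\dot n_\gamma\ne\dot n_\alpha\text{.”}$$

To make $P_\beta$ a set, take each $p(\alpha)$ to have least rank among the names forced equal to it. The order is the usual one: $q\le p$ if $q{\restriction}\alpha\Vdash q(\alpha)\le p(\alpha)$ for all $\alpha<\beta$. Labellings play no part in the order.

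The usual basic properties follow by induction on $\beta$, simultaneously with the definition. If $p\in P_\beta$ and $u\le p{\restriction}\alpha$ in $P_\alpha$, then the *splice*
$$u^\frown p{\restriction}[\alpha,\beta)$$
is a condition below $p$. To label it, replace each label $n$ of $u$ by $2n$, and each label $n$ of $p$ by $2n+1$.

So the restriction maps are projections. A generic $G_\beta$ therefore induces generics $G_\alpha=\{p{\restriction}\alpha:p\in G_\beta\}$ for $\alpha<\beta$, and $P_\alpha$-names are always evaluated using $G_\alpha$.

The same relabelling shows that one further coordinate can always be added to a condition. Thus $P_{\alpha+1}$ is the two-step iteration $P_\alpha*\dot Q_\alpha$. We write $G_{\alpha+1}=G_\alpha*g_\alpha$.

**Lemma 3.** *Each $P_\beta$ is separative. If $\beta$ is a limit, $G_\beta$ is generic and $p\in P_\beta$, then $p\in G_\beta$ if and only if $p{\restriction}\alpha\in G_\alpha$ for all $\alpha<\beta$.*

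*Proof.* For both claims it suffices to show that if $q$ forces "$p(\alpha)\in g_\alpha$ for all $\alpha<\beta$", then $q\le p$.

Suppose instead that $q{\restriction}\alpha\nVdash q(\alpha)\le p(\alpha)$ for some $\alpha$. Since $\dot Q_\alpha$ is separative, some $u\le q{\restriction}(\alpha+1)$ forces $p(\alpha)\notin g_\alpha$. Splicing $u$ with $q$ gives a contradiction. ∎

**Lemma 4.** *Let $e:M_0\prec M_1$, where $M_0$ and $M_1$ are transitive set or class models of ZFC⁻. Suppose that $e$ sends a labelled iteration of $M_0$, with final forcing $\bar P$, to an iteration $\vec P$ of length $\delta$. Let $\bar G$ be $\bar P$-generic over $M_0$, let $\alpha<\delta$, and let $G_\alpha$ be $P_\alpha$-generic over $M_1$. Assume that*
$$e(r){\restriction}\alpha\in G_\alpha\quad\text{for all }r\in\bar G .$$
*If $\alpha\notin\operatorname{ran}e$, then $e(r)(\alpha)^{G_\alpha}=1$ for all $r\in\bar G$.*

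*Proof.* Suppose that $r\in\bar G$ and $e(r)(\alpha)^{G_\alpha}\ne1$. Fix a labelling of $r$ in $M_0$. Its image under $e$ is a labelling of $e(r)$. Let $n$ be the label this image gives to $\alpha$, as evaluated by $G_\alpha$.

In $M_0$, let $\dot S$ name the set of coordinates at which $r$ is different from $1$ and has label $n$. Then $r\Vdash|\dot S|\le1$. So there are $s\in\bar G$ and an ordinal $\gamma\in M_0$ with $s\Vdash\dot S\subseteq\{\gamma\}$. Hence, in $M_1$,
$$e(s)\Vdash e(\dot S)\subseteq\{e(\gamma)\}.$$

Since $e(s){\restriction}\alpha\in G_\alpha$, some $u\le e(s){\restriction}\alpha$ forces that $e(r)(\alpha)\ne1$ and that $\alpha$ has label $n$. The splice of $u$ with $e(s)$ extends $e(s)$ and forces $\alpha\in e(\dot S)$. Therefore $\alpha=e(\gamma)\in\operatorname{ran}e$. ∎

## 4. The iteration theorem

**Theorem 5.** *Let $\vec K$ be adequate, and let $\vec P$ be a labelled iteration of length $\delta$. Suppose that for each $\alpha<\delta$, the forcing $P_\alpha$ preserves $\omega_1$ and forces that $\vec K$ is adequate and $\dot Q_\alpha$ is $\vec K$-subcomplete. Then $P_\delta$ is $\vec K$-subcomplete.*

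*Proof.* Choose names $\dot a_\alpha$ and a single regular $\theta$ such that each $P_\alpha$, for $\alpha<\delta$, forces that $(\theta,\dot a_\alpha)$ verifies $\dot Q_\alpha$. Put $a=(\vec P,\langle\dot a_\alpha:\alpha<\delta\rangle)$. Increase $\theta$ so that $a\in V_\rho\in H_\theta$ for some limit ordinal $\rho$. Then $\vec P$ is a labelled iteration in every transitive ZFC⁻ model $N\supseteq H_\theta$ in $V$. We show that $(\theta,a)$ verifies $P_\delta$.

Let $\sigma:\bar N\prec N$, $b$ and $\xi$ be as in Definition 1, and let $\bar G\in K_\xi$ be $\sigma^{-1}(P_\delta)$-generic over $\bar N$. Enumerate $\bar N$ without repetition as $\langle c_n:n<\omega\rangle$, with $c_0=(\sigma^{-1}(a),b)$.

By recursion on $\alpha\le\delta$ we define $p{\restriction}\alpha\in P_\alpha$ and a $P_\alpha$-name for a map $\sigma_\alpha$, so that $p{\restriction}\alpha$ forces:

**(a)** $\sigma_\alpha:\bar N\prec N$ and $\sigma_\alpha(c_0)=\sigma(c_0)$;

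**(b)** $\sigma_\alpha(r){\restriction}\alpha\in G_\alpha$ for all $r\in\bar G$.

For $\alpha=\delta$, these give the conclusion of Definition 1.

Start with $\sigma_0=\sigma$. Say that $n$ *acts at* $\alpha<\delta$ if $\sigma_\alpha(c_n)=\alpha$. At most one number acts at $\alpha$, and $G_\alpha$ determines whether one does and which. The construction obeys three rules, each forced by the relevant initial segment of $p$.

**(R1)** If no number acts at $\alpha$, then $p(\alpha)=1$ and $\sigma_{\alpha+1}=\sigma_\alpha$.

**(R2)** If $n$ acts at $\alpha$, then $\sigma_{\alpha+1}$ agrees with $\sigma_\alpha$ on $c_0,\dots,c_n$.

**(R3)** If $\lambda$ is a limit and $c\in\bar N$, then $\sigma_\lambda(c)=\sigma_\alpha(c)$ for all sufficiently large $\alpha<\lambda$.

**Claim.** *In any initial part of the construction, each number acts at most once.*

Suppose that $n$ acts at $\alpha$. We show by induction that $\sigma_\beta(c_n)<\beta$ for all later stages $\beta$. For $\beta=\alpha+1$ this is (R2). The inequality persists at limits by (R3), and through stages where nothing acts by (R1).

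Now suppose that $\sigma_\beta(c_n)<\beta$ and $m$ acts at $\beta$. Then $\sigma_\beta(c_n)<\sigma_\beta(c_m)$, so $c_n<c_m$ as ordinals. By (R2),
$$\sigma_{\beta+1}(c_n)<\sigma_{\beta+1}(c_m)=\beta .$$
This proves the Claim.

**Limit step $\lambda$.** For $\alpha<\lambda$, let $\dot n_\alpha$ name the number that acts at $\alpha$, or $0$ if there is none. By (R1) and the Claim, these names form a labelling of $p{\restriction}\lambda$. So $p{\restriction}\lambda\in P_\lambda$.

Work in $V[G_\lambda]$, where $p{\restriction}\lambda\in G_\lambda$. By the rules, the image of $c_k$ changes only when some $n<k$ acts. By the Claim this happens at most $k$ times. So $\sigma_\alpha(c_k)$ is eventually constant below $\lambda$, and (R3) defines $\sigma_\lambda$.

On any finite set, $\sigma_\lambda$ agrees with all sufficiently late $\sigma_\alpha$. This gives (a). It also gives $\sigma_\lambda(r){\restriction}\alpha\in G_\alpha$ for all $r\in\bar G$ and $\alpha<\lambda$, so (b) follows from Lemma 3.

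**Successor step.** Work in $V[G_\alpha]$, where $p{\restriction}\alpha\in G_\alpha$. We describe $p(\alpha)$ and $\sigma_{\alpha+1}$, and the maximal principle then supplies names for them.

If nothing acts at $\alpha$, follow (R1). Since $\alpha\notin\operatorname{ran}\sigma_\alpha$, Lemma 4 gives $\sigma_\alpha(r)(\alpha)^{G_\alpha}=1$ for all $r\in\bar G$. So (a) and (b) hold at $\alpha+1$.

Suppose that $n$ acts at $\alpha$, and put $\bar\alpha=c_n$. Let $\bar G_{\bar\alpha}*\bar g$ be the generic that $\bar G$ induces on the first $\bar\alpha+1$ coordinates. By (b), $\sigma_\alpha[\bar G_{\bar\alpha}]\subseteq G_\alpha$. So $\sigma_\alpha$ lifts to
$$\sigma^+:\bar N[\bar G_{\bar\alpha}]\prec N[G_\alpha].$$
The hypotheses of Definition 1 hold in $V[G_\alpha]$ for $Q_\alpha$, $\sigma^+$ and $\bar g$:

- By (F1), $N[G_\alpha]$ has the required form. It includes $H_\theta[G_\alpha]=H_\theta^{V[G_\alpha]}$.
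- By (a), the range of $\sigma^+$ contains $Q_\alpha$ and $a_\alpha$.
- By (F3), $\bar N[\bar G_{\bar\alpha}]$ is full. Its $\omega_1$ is $\xi$, since $\sigma^+(\xi)=\omega_1^V$ and $P_\alpha$ preserves $\omega_1$.
- Since $\bar N,\bar G\in K_\xi$ and $\bar N$ is countable there, both $\bar N[\bar G_{\bar\alpha}]$ and $\bar g$ belong to $K_\xi$ and are countable there.

So we can choose $p(\alpha)\in Q_\alpha$ forcing that there is $\tau:\bar N[\bar G_{\bar\alpha}]\prec N[G_\alpha]$ which agrees with $\sigma^+$ on $c_0,\dots,c_n$ and satisfies $\tau[\bar g]\subseteq g_\alpha$. Let $\sigma_{\alpha+1}=\tau{\restriction}\bar N$ for such a $\tau$.

Then (R2) holds, and (a) follows from (F1). We also have $\tau(\bar\alpha)=\alpha$ and $\tau(\bar G_{\bar\alpha})=G_\alpha$. So for $r\in\bar G$,
$$\tau(r){\restriction}\alpha=\tau(r{\restriction}\bar\alpha)\in G_\alpha
\qquad\text{and}\qquad
\tau(r)(\alpha)^{G_\alpha}=\tau\big(r(\bar\alpha)^{\bar G_{\bar\alpha}}\big)\in g_\alpha .$$
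This is (b) at $\alpha+1$, and the recursion is complete. ∎

## 5. The forcing axiom

**Theorem 6.** *Let $\kappa$ be supercompact and let $\vec K\in V_\kappa$ be adequate. Then there is a forcing extension with no new reals in which $\vec K$ is adequate and $\vec K$-SCFA holds.*

*Proof.* By Laver [5], there is $F:\kappa\to V_\kappa$ with the following property. For every set $x$ and cardinal $\lambda$, there is $j:V\prec M$, with $M$ transitive and with critical point $\kappa$, such that $j(\kappa)>\lambda$, ${}^\lambda M\subseteq M$ and $j(F)(\kappa)=x$.

Define a labelled iteration $\vec P$ of length $\kappa$ as follows. Let $\dot Q_\alpha=F(\alpha)$ if this is a $P_\alpha$-name and $P_\alpha$ forces "$\vec K$ is adequate and $F(\alpha)$ is $\vec K$-subcomplete". Otherwise let $\dot Q_\alpha$ name the trivial forcing.

By Theorem 5, Lemma 2 and induction, each $P_\alpha$ with $\alpha\le\kappa$ preserves $\omega_1$ and the adequacy of $\vec K$, and adds no reals. Since $\kappa$ is inaccessible, $P_\alpha\in V_\kappa$ for $\alpha<\kappa$.

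Let $G$ be $P_\kappa$-generic. In $V[G]$, let $Q$ be $\vec K$-subcomplete and let $\langle D_i:i<\omega_1\rangle$ be dense subsets of $Q$. By mixing with the trivial forcing, choose a name $\dot Q$ for $Q$ that every condition forces to be $\vec K$-subcomplete. Choose $\theta$ and $\dot a$ such that $P_\kappa,\dot Q,\dot a\in H_\theta$ and $(\theta,\dot a)$ is forced to verify $\dot Q$. Take $j:V\prec M$ as above for $x=\dot Q$ and $\lambda=|H_\theta|$. Note that $j(\vec K)=\vec K$.

*Step 1: the iteration $j(\vec P)$ begins with $P_\kappa*\dot Q$.* Since $j$ fixes $V_\kappa$ pointwise and ${}^\kappa M\subseteq M$, it begins with $P_\kappa$.

Forcing of size at most $\lambda$ preserves the closure of $M$. So $M[G]$ is closed under $\lambda$-sequences in $V[G]$, and likewise $M[G][g]$ in $V[G][g]$ for any $Q$-generic $g$. In particular, $M[G]$ and $V[G]$ have the same $H_\theta$ and the same $Q$-generics, and $\vec K$ is adequate in $M[G]$.

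Any instance of the hypotheses of Definition 1 for $Q$ and $(\theta,\dot a^G)$ in $M[G]$ is also an instance in $V[G]$. The condition obtained in $V[G]$ works in $M[G]$, because the embedding $\tau$ is a countable subset of $M[G]$ and so lies in $M[G][g]$. Thus $Q$ is $\vec K$-subcomplete in $M[G]$. This argument applies to every generic $G$, so $j(\vec P)$ uses $j(F)(\kappa)=\dot Q$ at stage $\kappa$.

*Step 2: lifting $j$.* Force to obtain a $j(P_\kappa)$-generic $G^*$ over $V$ with $G^*_\kappa=G$. Let $g$ be the $Q$-generic that it adds at coordinate $\kappa$. We show by induction on $\alpha\in[\kappa,j(\kappa)]$ that
$$j(r){\restriction}\alpha\in G^*_\alpha\quad\text{for all }r\in G .$$
At $\alpha=\kappa$ this holds because $j(r){\restriction}\kappa=r$. Successor steps follow from Lemma 4, since no ordinal in $[\kappa,j(\kappa))$ is in the range of $j$. Limit steps follow from Lemma 3 in $M$. Hence $j[G]\subseteq G^*$, and $j$ lifts to $j:V[G]\prec M[G^*]$.

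*Step 3: the filter.* The map $j{\restriction}Q$ belongs to $M[G^*]$, because it is computed from $G$, $G^*$ and $j{\restriction}H_\theta^V\in M$. So $j[g]$ generates a filter on $j(Q)$ in $M[G^*]$, and this filter meets every $j(D_i)$. Since $\omega_1<\kappa$,
$$j(\langle D_i:i<\omega_1\rangle)=\langle j(D_i):i<\omega_1\rangle .$$
By elementarity, $V[G]$ contains a filter on $Q$ meeting every $D_i$. ∎

## 6. Obtaining ◇⁺

A *◇⁺-sequence* is a sequence $\langle K_\xi:\xi<\omega_1\rangle$ of countable sets that satisfies the conclusion of the next lemma.

**Lemma 7.** *Suppose that $\vec K$ is adequate and $\vec K$-SCFA holds. Then for every $B\subseteq\omega_1$ there is a club $C\subseteq\omega_1$ such that $B\cap\zeta,\ C\cap\zeta\in K_\zeta$ for all $\zeta\in C$.*

*Proof.* Let $Q$ consist of the closed bounded sets $q\subseteq\omega_1$ such that $B\cap\zeta,\ q\cap\zeta\in K_\zeta$ for all $\zeta\in q$. Order $Q$ by end-extension.

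Given $q\in Q$, adequacy applied to $B$ and $q$ gives arbitrarily large $\zeta$ with $q\cup\{\zeta\}\in Q$. So the sets $D_i=\{q\in Q:q\not\subseteq i\}$, for $i<\omega_1$, are dense. Also $Q$ is separative: if $q\not\le q'$, then such an extension $q\cup\{\zeta\}$ with $\zeta$ large is incompatible with $q'$.

The union of a filter meeting every $D_i$ is the required club. It therefore suffices to show that $(\theta,B)$ verifies $Q$ for large regular $\theta$.

Let $\sigma:\bar N\prec N$, $\xi$ and $\bar g\in K_\xi$ be as in Definition 1. The members of $\bar g$ are bounded subsets of $\xi$, so $\sigma$ fixes them, and $\bar g=\sigma[\bar g]\subseteq Q$. By genericity, $c=\bigcup\bar g$ is unbounded in $\xi$. Moreover, $c\in K_\xi$ and $B\cap\xi=\sigma^{-1}(B)\in K_\xi$. So $c\cup\{\xi\}$ is a condition extending every member of $\bar g$. It forces that $\tau=\sigma$ is as required. ∎

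**Proof of the Main Theorem.** Let $\kappa$ be supercompact. First add a subset of $\omega_1$ with countable conditions. This forces ◇, and $\kappa$ remains supercompact because the forcing is small.

Let $\langle d_\xi:\xi<\omega_1\rangle$ be a ◇-sequence. For each $\xi$, choose a countable $K_\xi\prec H_{\omega_1}$ containing $\xi$ and $d_\xi$. These models are transitive, and $\vec K=\langle K_\xi:\xi<\omega_1\rangle$ is adequate.

By Theorem 6, there is a further extension in which $\vec K$ is adequate and $\vec K$-SCFA holds. Hence ∞-SCFA and SCFA hold there, and by Lemma 7, $\vec K$ is a ◇⁺-sequence. ∎
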